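# Exact Fractal Dimensions of Near-Threshold Magnetic Lanthanide Dimers

Claude

*Autonomous unpublished manuscript*

**Abstract:** A fractal dimension identifies a phase only if it survives the growth of the Hilbert space. Simulations of weakly bound dysprosium molecules in a magnetic field, made at one basis size, gave dimensions near 0.5 and were interpreted as a nonergodic delocalized phase. We determine the large-basis limit analytically for the same class of close-coupling Hamiltonians, allowing arbitrary short-range potentials and keeping the dipolar tail. At fixed field the dimensions $D_q$ of every bound level vanish for $q>1$, so the reported plateau is a finite-size value. A nonergodic delocalized phase does appear when a Feshbach resonance is approached as the basis grows. We obtain its exact spectrum for all $q>0$. The spectrum is independent of the potentials and changes from multifractal to fractal as the field is tuned. Finally, we prove the sharp limit $D_2\le2/3$ for all bound states.

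**Introduction** Magnetic lanthanide atoms have made strongly dipolar quantum gases an experimental reality (*1*). Their open 4f shell also makes the interaction between two atoms anisotropic, so that many spin states and partial waves are coupled. Erbium and dysprosium consequently have dense spectra of Fano-Feshbach resonances, with the level repulsion associated with quantum chaos (*2,3*).

Makrides, Li, Tiesinga, and Kotochigova (*4*) extended this analysis from energies to wave functions. They expanded weakly bound states of $^{164}$Dy$_2$ in $N=46300$ zero-field eigenstates, with the continuum discretized in a box. The dimensions $D_1$ and $D_2$ rose with magnetic field and leveled off at 0.57 and 0.49. They concluded that the molecule has a universal nonergodic delocalized phase, caused by coupling to the continuum. They also noted that $N$ does not play its usual random-matrix role, and they did not take a large-$N$ limit.

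Later studies examined channel mixing (*5*), the distribution of molecular magnetic moments (*6*), and long-range states that decouple from a chaotic bath (*7*). Magnetic moments have now been measured at more than 80 dysprosium resonances (*8*), and halo states have been identified within the dense spectrum (*9,10*). To our knowledge, the scaling of the fractal dimensions has not been determined.

Exact dimensions are known in other settings. The Rosenzweig-Porter random-matrix model has a fractal phase (*11,12*), and quantum star graphs have multifractal eigenfunctions (*13*). Closest to our work, Das, Ghosh, and Khaymovich showed how power-law profiles produce fractal and multifractal states in lattice models (*14*).

Our physical picture also uses known properties of halo dimers. Their inverse size and closed-channel fraction are linear in the detuning (*15*), a threshold behavior special to the s wave (*16*), and their bound-free overlaps have a power-law tail (*17*).

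In this paper, we find the large-$N$ behavior of the moments defined in Ref. (*4*), for the coupled-channel Hamiltonian itself. We make no zero-range, two-channel, or random-matrix approximation. The central result is a pair of matching upper and lower bounds on the positive moments of a near-threshold state. It locates the nonergodic delocalized phase and gives its exponents.

**Results:** Two atoms of spin $j$ are described at fixed total projection $M$ and parity, with total angular momentum $J\le J_{max}$. This leaves a finite number $K$ of channels. The separation $R$ runs from a hard wall inside the repulsive core, taken as the unit of length, to a box radius $L$. Wave functions vanish at both ends. With $\hbar^2/2\mu=1$, where $\mu$ is the reduced mass,

$$H=H_0+bZ,\qquad H_0=-\frac{d^2}{dR^2}+\frac{\Lambda}{R^2}+W(R).\tag{1}$$

The centrifugal matrix $\Lambda$ has eigenvalues $\ell(\ell+1)$. The Zeeman matrix $Z$ represents $m_a+m_b+2j$, commutes with $\Lambda$, and obeys $0\le Z\le4j$. The coefficient $b=g\mu_BB$ lies in a fixed interval $[b_1,b_2]$ with $b_1>0$. The lowest threshold is at zero energy, and channels with $Z=0$ are called open.

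The interaction $W(R)$ is any continuous Hermitian matrix that conserves $J$ and satisfies $\|W(R)\|\le C_3/R^3$, where we take $C_3\ge1$. This covers the exchange, dispersion, and dipolar interactions. For $^{164}$Dy$_2$ with $j=8$, $M=-16$, and even parity, there is one open s-wave channel $e_0$, with $\Lambda e_0=Ze_0=0$.

Let $\phi_i$ be the normalized eigenstates of $H_0$, with energies $E_i$. The basis consists of the $N$ states with $E_i\le E_{max}$, where $E_{max}>0$ is fixed. It grows with the box as $N\asymp L$. Here $X\asymp Y$ means that $X/Y$ lies between positive constants independent of $L$, $b$, and the state.

For a normalized bound state $\psi$ of $H$ with energy $-\kappa^2<0$, put $p_i=|\langle\phi_i|\psi\rangle|^2$. The partition function and grand potential of Ref. (*4*) are

$$I(q)=\sum_{i=1}^Np_i^{\,q},\qquad\tau(q)=-\log_NI(q).\tag{2}$$

The fractal dimensions are $D_q=\tau(q)/(q-1)$ and $D_1=-\sum_ip_i\log_Np_i$. Three scales characterize the state:

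$$\lambda=\kappa+\frac1L,\qquad\Delta=\kappa^2+b\langle Z\rangle,\qquad\Omega=\kappa^2+4jb.\tag{3}$$

The first is its inverse size. The second is measurable, because $\delta\mu=g\mu_B\langle Z\rangle$ is the magnetic moment of the molecule relative to the free atoms.

We use two nondegeneracy conditions. A *threshold state* is a nonzero solution of $Hu=0$ on $[1,\infty)$ with $u(1)=0$ and $\int|u'|^2<\infty$.

- **(C1)** There is no threshold state at zero field.
- **(C2)** There is an open s-wave channel, and every threshold state with $b\in[b_1,b_2]$ has a nonzero s-wave amplitude $A=\lim_{R\to\infty}\langle e_0,u(R)\rangle$.

Condition C1 fails only for a discrete set of reduced masses. Condition C2 says that the resonances in the interval have nonzero width. The interval may be chosen to contain a single resonance.

We begin with the states studied in Ref. (*4*). Let $n_\Omega$ be the number of zero-field levels in $(-2\Omega,0)$, and let $P_c$ be the weight of $\psi$ on the discretized continuum $0<E_i\le E_{max}$.

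***Theorem 1.*** *Every bound state satisfies, for $q>1$,*

$$I(q)\ge n_\Omega^{1-q}\left(\frac\Delta\Omega\right)^q,\qquad\frac\Delta\Omega\ge\frac{\delta\mu}{4jg\mu_B}.\tag{4}$$

*The number $n_\Omega$ is bounded independently of $L$, $J_{max}$, and $E_{max}$. If C1 holds and $\kappa$ stays away from zero as $L\to\infty$, then $D_1=P_c+O(1/\ln N)$. If $P_c$ also stays away from zero, then $D_q\to1$ for $0<q<1$.*

Equation 4 needs neither condition and also holds for the truncated matrix diagonalized in Ref. (*4*). At fixed field, the finitely many bound levels tend to negative energies as the box grows. Hence $D_q=O(1/\ln N)$ for $q>1$, however chaotic the spectrum is.

The value $D_2=0.49$ therefore describes a participation number $46300^{0.49}\approx190$ that cannot grow without bound. The entropy $D_1$ can have a limit between zero and one, but that limit is the continuum weight of the particular state.

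By Eq. 4, delocalization requires $\Delta\to0$. This happens at a Feshbach resonance, where we can determine all positive moments.

***Theorem 2.*** *Assume C1 and C2. There is a $\lambda_0>0$ such that every bound state with $\lambda\le\lambda_0$ satisfies, for each $q>0$,*

$$I(q)\asymp\lambda^q+(\lambda L)^{1-q}+\lambda^qL^{1-q}.\tag{5}$$

*At $q=1/2$ the upper bound has an extra factor $\ln L$. If the level reaches zero energy at $b=b_*$, then $\lambda\asymp b_*-b+1/L$.*

The three terms come from different parts of the basis. A weight of order $\lambda$ remains on the zero-field bound levels. Almost all of the state occupies of order $\lambda L$ low continuum levels. A tail of weight $\lambda$ is spread over the rest of the continuum.

Now let the detuning scale as $b_*-b\asymp N^{-\gamma}$, with $0<\gamma\le1$. Equation 5 gives

$$\boxed{\;\tau(q)\to\tau_\gamma(q)=\min\{\gamma q,\;(1-\gamma)(q-1),\;(1+\gamma)q-1\}.\;}\tag{6}$$

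The error is $O(1/\ln N)$, or $O(\ln\ln N/\ln N)$ at $q=1/2$. The potentials, the spin, the number of channels, and the position and width of the resonance have all dropped out.

The same curve results from a window average. It is the limit of $\tau(q)$ averaged over the fields at which the level has binding energy below $N^{-2\gamma}$. The fixed-field result of Theorem 1 corresponds to $\gamma=0$.

Put $q_c=(1-\gamma)/(1-2\gamma)$ for $\gamma<1/2$ and $q_c=\infty$ otherwise. The limiting dimensions are

$$D_q=\begin{cases}\dfrac{1-(1+\gamma)q}{1-q},&0<q<1/2,\\[6pt]1-\gamma,&1/2\le q\le q_c,\\[4pt]\dfrac{\gamma q}{q-1},&q>q_c.\end{cases}\tag{7}$$

For $0<\gamma<1$ they all lie strictly between zero and one, so the state is both delocalized and nonergodic. For $\gamma<1/2$ it is multifractal, with $D_q$ decreasing from $1-\gamma$ to $\gamma$ as $q$ increases beyond $q_c$. For $1/2\le\gamma<1$ it is fractal, and Eq. 6 coincides with the Rosenzweig-Porter spectrum (*11*) at that model's parameter $1+\gamma$. At $\gamma=1$ the molecule fills the box and is again localized in the zero-field basis.

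The spectrum of fractal dimensions follows by Legendre transformation. For $\gamma<1/2$, the rising branch of $f(\alpha)$ is the polygon through

$$(\gamma,0),\qquad(1-\gamma,1-\gamma),\qquad(1+\gamma,1).\tag{8}$$

The first segment disappears at $\gamma=1/2$, which marks the transition between the two delocalized regimes.

We finish by bounding how close any state can come to ergodicity. This does not require C2.

***Theorem 3.*** *Assume C1. Uniformly over all bound states and all $b\in[b_1,b_2]$,*

$$D_q\le\frac q{2q-1}+O\!\left(\frac1{\ln N}\right),\qquad q>1.\tag{9}$$

*A resonance obeying C2 attains the bound at $\gamma=(q-1)/(2q-1)$. If there is no open s-wave channel, then $D_q=O(1/\ln N)$ for $q>1$, uniformly over all bound states.*

In particular, $D_2=\min(2\gamma,1-\gamma)$ peaks at $2/3$ for a detuning of order $N^{-1/3}$, and no state exceeds this value in the limit. In the sectors of $^{164}$Dy$_2$ with $M\ne-16$, all open channels have $\ell\ge2$, and the delocalized phase is absent.

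**Discussion:** We have determined how the eigenstates of a magnetic lanthanide dimer scale in the zero-field basis. The finite-size data of Ref. (*4*) are not in question, but their plateau does not define a phase. At fixed field, a finite share of each state stays on finitely many zero-field bound levels. The continuum produces a delocalized phase only when this share vanishes. In that regime the connection proposed in Ref. (*4*) between threshold, nonergodicity, and universality holds exactly, with the exponents of Eq. 6.

Both conclusions can be tested with existing close-coupling programs by increasing the box radius. At fixed field, $D_2\ln N$ must stay bounded. Near a resonance, $I(2)$ must follow $\lambda^2+1/(\lambda L)$ up to constant factors. The broad dysprosium resonances (*9,10*) are natural places to look, although their halos will need a larger box than the 52.9 nm used in Ref. (*4*).

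The results have limits. The delocalized phase concerns the level that is approaching threshold, not a finite fraction of the spectrum. Theorems 2 and 3 hold at any fixed number of channels, with constants that depend on the system. We have not checked C1 and C2 for a particular Dy$_2$ potential surface. We make no claim about negative moments or level-spacing statistics.

**Materials and Methods:** Throughout, $L$ is sufficiently large. Positive constants $c$ and $C$ may change from line to line, but never depend on $L$, $b$, or the state. We write $U=\Lambda/R^2+W$, $R_2=8C_3$, and $k_{max}=\sqrt{E_{max}}$.

We use Hardy's inequality, $\int|u|^2/R^2\le4\int|u'|^2$, for functions that vanish at the left end of the interval. Also, if at most $m$ nonnegative numbers, each at most $p_{max}$, have sum $P$, then

$$\sum p_i^{\,q}\ge P^qm^{1-q}\quad(q\ge1),\qquad\sum p_i^{\,q}\ge P\,p_{max}^{\,q-1}\quad(0<q\le1).\tag{10}$$

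*Sum rules.* We use the first two moments of the strength function, a standard tool for chaotic eigenstates (*18*). Since $H_0\psi=-(\kappa^2+bZ)\psi$ and $0\le\kappa^2+bZ\le\Omega$, sums over all eigenstates of $H_0$ give

$$-\sum_iE_ip_i=\Delta,\qquad\sum_iE_i^2p_i=\langle(\kappa^2+bZ)^2\rangle\le\Omega\Delta.\tag{11}$$

The function $x(2\Omega-x)$ is at most $\Omega^2$ and is positive only for $0<x<2\Omega$. Averaging it over $x=-E_i$ shows that the levels in $(-2\Omega,0)$ carry weight at least $\Delta/\Omega$. Equation 10 then gives the first part of Eq. 4. The second part follows from $\langle Z\rangle\le4j$.

Projection onto any set of zero-field states preserves $0\le Z\le4j$, so the argument also applies to a truncated matrix. A lower basis cutoff below $-2\Omega$, as used in Ref. (*4*), affects none of our estimates.

*Counting zero-field levels.* Imposing $u(R_2)=0$ changes the number of levels below any energy by at most $K$. The inner interval then contributes a fixed number of levels below $E_{max}$. On the outer interval, Hardy's inequality gives $H_0\ge-\frac12d^2/dR^2$. Hence

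$$\#\{E_i\le k^2\}\le C+CkL,\qquad0\le k\le k_{max}.\tag{12}$$

Hardy's inequality also gives $H_0\le-C\,d^2/dR^2$, so $N\asymp L$.

Equation 12 with $k=0$ bounds the number of negative levels independently of $L$. Blocks of large $J$ add none, because $\ell\ge J-2j$ and $U\ge0$ once $\ell(\ell+1)\ge C_3$. This bounds $n_\Omega$.

For the remark on C1, note that $W$ defines a compact quadratic form relative to $\int(|u'|^2+\langle u,\Lambda u\rangle/R^2)$. It is compact on finite intervals, and its tail beyond $R$ has norm at most $4C_3/R$. Thus $tW$ has a zero-field threshold state only for a discrete set of $t$, and in our units $W$ is proportional to $\mu$.

*Zero-field wave functions.* From here on we assume C1. We show that there is a $k_0>0$ such that $H_0$ has no level in $[-k_0^2,0]$, and that every level with $0<E_i=k_i^2\le E_{max}$ satisfies

$$k_i>\frac1{2L},\qquad|\phi_i(R)|\le CL^{-1/2}\min(1,k_iR).\tag{13}$$

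Let $u\not\equiv0$ solve $H_0u=Eu$ with $u(1)=0$, and put $s=R|u|'/|u|$. Since $\Lambda\ge0$, we have $|u|''\ge-(C_3/R^3+E)|u|$ wherever $u\ne0$. Therefore

$$Rs'\ge s(1-s)-C_3/R-ER^2.\tag{14}$$

First take $E=0$ and $R>16C_3$. The right side is positive at $s=3/4$, so once $s$ exceeds $3/4$ it stays above that value.

Suppose this never happens. Then $u$ has no zero in this range, because $s$ diverges to $+\infty$ on approaching a zero from the right. Moreover $s\le4C_3/R$, since a positive $t=s-4C_3/R$ would obey $Rt'\ge t/4$ and grow without bound. Thus $u$ is bounded, which gives $u''=O(R^{-2})$ and $u'=O(1/R)$. This makes $u$ a threshold state, contrary to C1.

The sets of unit slopes $u'(1)$ for which $u(R)\neq0$ and $s(R)>3/4$ are therefore open, increase with $R$, and cover the unit sphere. By compactness, one radius $R_1>16C_3$ works for all slopes. By continuity it also works for $|E|\le k_0^2$, for some $k_0\le1/(4R_1)$. For these solutions, compactness also gives $\max_{[1,R_1]}|u|\le C|u(R_1)|$.

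Write $E=k^2$ for $0<E\le k_0^2$, and set $k=0$ for $-k_0^2\le E\le0$. On $R_1\le R\le1/(2k)$ define

$$d(R)=\tfrac14(R_1/R)^{1/4}+k^2R^2\le\tfrac12 .$$

Initially $1-s<d$. At a first point of equality, Eq. 14 would give

$$R(1-s-d)'\le-\tfrac1{16}(R_1/R)^{1/4}+C_3/R-\tfrac32k^2R^2<0,$$

which is impossible. So $s>1-d\ge1/2$ on the whole interval, and $u$ cannot vanish there. This excludes levels in $[-k_0^2,0]$ and proves $k_i>1/(2L)$. Since $\int d(R)\,dR/R\le9/8$, we also obtain

$$\frac{|u(R)|}{R}\le e^{9/8}\,\frac{|u(R')|}{R'},\qquad R_1\le R\le R'\le\frac1{2k}.\tag{15}$$

Now let $u=\phi_i$ and $k=k_i$. Put $\rho=1/(4k)$ if $k\le k_0$, and $\rho=1$ otherwise. In both cases $\rho<L/2$.

The function $G=|u|^2+|u'|^2/k^2$ obeys $|G'|\le\|U\|G/k$, and $\int_\rho^\infty\|U\|\,dR/k\le C$. Thus $G(R)\asymp G(\rho)$ for $R\ge\rho$. Together with Eq. 15, this gives $|u(R)|^2\le CG(\rho)\min(1,k^2R^2)$ on the whole box.

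The eigenvalue equation gives $\int|u'|^2\le k^2+C_3\int|u|^2/R^3$. Hence

$$cL\,G(\rho)\le\int_1^LG\le2+CG(\rho)\ln L .$$

It follows that $G(\rho)\le C/L$, which proves Eq. 13.

By Eqs. 12 and 13, there are at most $CkL$ continuum levels with $k_i\le k$. For any nonnegative, nonincreasing $F$, therefore,

$$\sum_{0<k_i\le k_{max}}F(k_i)\le CL\int_0^{k_{max}}F(k)\,dk.\tag{16}$$

*Shape of the bound state.* Let $\sigma^2=\int_1^{R_2}|\psi|^2\le1$ be its short-range weight. The identity $\langle H_0\rangle=-\Delta$ and Hardy's inequality give

$$\|\psi'\|^2+\Delta\le C_3\int\frac{|\psi|^2}{R^3}\le C_3\sigma^2+\tfrac12\|\psi'\|^2.\tag{17}$$

Thus $\Delta\le C\sigma^2$ and $\|\psi'\|\le C\sigma$. The latter implies $|\psi(R)|\le C\sigma\sqrt R$.

Choose channels that diagonalize both $\Lambda$ and $Z$. Each component of $\psi$ then solves a scalar equation with source $-W\psi=O(\sigma R^{-5/2})$. In a closed channel the Green function is at most $e^{-\beta|R-R'|}/(2\beta)$, where $\beta^2$ is $b_1$ times the smallest nonzero eigenvalue of $Z$. Consequently,

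$$|Z\psi(R)|\le C\sigma R^{-5/2},\qquad\int_1^LR\,|Z\psi|\,dR\le C\sigma.\tag{18}$$

We use the following compactness argument three times. Consider bound states with $L\to\infty$ and $\kappa\to0$. Equation 17 and the differential equation bound $\psi/\sigma$ and its first two derivatives on finite intervals. Along a subsequence, $b$ converges and $\psi/\sigma$ converges locally, together with its derivative, to a zero-energy solution $u$. This solution has $\int_1^{R_2}|u|^2=1$ and $\int|u'|^2<\infty$, so it is a threshold state.

If $\Delta/\sigma^2\to0$ along some sequence, then $\kappa\to0$ and the limit satisfies $Zu=0$. It would be a zero-field threshold state, contrary to C1. Hence

$$\Delta\asymp\sigma^2.\tag{19}$$

*Expansion coefficients.* The eigenvalue equation gives

$$(E_i+\kappa^2)\langle\phi_i|\psi\rangle=-b\langle\phi_i|Z\psi\rangle .$$

For a continuum level, Eqs. 13 and 18 bound the right side by $C\sigma k_iL^{-1/2}$. Using $k_i>1/(2L)$ and Eqs. 16 and 19, we find

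$$p_i\le\frac{C\Delta}{L(k_i+\lambda)^2},\qquad\sum_{k<k_i\le k_{max}}p_i\le\frac{C\Delta}{k+\lambda}.\tag{20}$$

All other levels have $|E_i|\ge\min(k_0^2,E_{max})$, so Eq. 11 gives

$$\sum_{E_i\notin(0,E_{max}]}p_i\le C\Delta.\tag{21}$$

Normalization, with $k=0$ in Eq. 20, now implies

$$\Delta\ge c\lambda.\tag{22}$$

The negative levels are bounded in number and carry weight between $\Delta/\Omega$ and $C\Delta$. Their contribution to $I(q)$ is therefore $\asymp\Delta^q$ for every $q>0$.

If $\Delta$ is small, take $k$ to be a large fixed multiple of $\Delta$ in Eq. 20. Together with Eq. 21, this shows that

$$\text{at least half of the weight lies on at most }C\Delta L\text{ continuum levels.}\tag{23}$$

*Completion of Theorem 1.* If $\kappa\ge c$, Eq. 20 gives $p_i\le C/L$ in the continuum. The continuum contribution to $-\sum p_i\ln p_i$ then lies between $P_c\ln(L/C)$ and $P_c\ln(N/P_c)$. The negative levels contribute $O(1)$, which proves the formula for $D_1$.

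For $q<1$, Eq. 10 gives $I(q)\ge cP_cL^{1-q}$, while concavity gives $I(q)\le N^{1-q}$. This proves the last claim.

*Proof of Theorem 2.* We now also assume C2. The limit defining $A$ exists, because the s-wave component of a threshold state has a square-integrable derivative and a second derivative of order $R^{-5/2}$.

We first prove that $\sigma^2\le C\lambda$. Otherwise there is a sequence with $\sigma^2/\lambda\to\infty$. Then $\lambda\to0$, and $\psi/\sigma$ has a limit with $A\ne0$. The component $y=\langle e_0,\psi\rangle/\sigma$ obeys $-y''+\kappa^2y=O(R^{-5/2})$ and $y(L)=0$. For $R\ge R_3$,

$$y(R)=y(R_3)h(R)+r(R),\qquad h(R)=\frac{\sinh\kappa(L-R)}{\sinh\kappa(L-R_3)}.$$

The Dirichlet Green function on $[R_3,L]$ is at most the source coordinate $R'$, so $|r|\le CR_3^{-1/2}$. Fix $R_3$ so large that $|r|\le|A|/8$ and, far enough along the sequence, $|y(R_3)|\ge|A|/2$.

The function $h$ is convex, with $-h'(R_3)=\kappa\coth\kappa(L-R_3)\le2\lambda$. Hence $h\ge1/2$, and so $|y|\ge|A|/8$, on an interval of length $1/(4\lambda)$. Normalization gives $1/\sigma^2\ge|A|^2/(256\lambda)$, a contradiction. With Eqs. 19 and 22, we have proved

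$$\Delta\asymp\sigma^2\asymp\lambda.\tag{24}$$

Equations 16 and 20 now bound the continuum contribution to $I(q)$ by

$$C\lambda^qL^{1-q}\int_0^{k_{max}}\frac{dk}{(k+\lambda)^{2q}}\le C\left[(\lambda L)^{1-q}+\lambda^qL^{1-q}\right],$$

with an extra $\ln L$ at $q=1/2$. Adding the negative levels proves the upper bound in Eq. 5.

For the lower bound, the negative levels supply $c\lambda^q$. The levels in Eq. 23 number at most $C\lambda L$ and have $p_i\le C/(\lambda L)$. By Eq. 10 they supply $c(\lambda L)^{1-q}$.

For the third term, we claim that some fixed range $k_*\le k_i\le k_{max}$, with $k_*>0$, carries weight at least $c\sigma^2$ whenever $\lambda$ is small. Otherwise there are states with $\lambda\le1/n$ whose weight on $1/n\le k_i\le k_{max}$ is at most $\sigma^2/n$. Split each state into three parts:

- The part on $1/n\le k_i\le k_{max}$ has norm at most $\sigma/\sqrt n$.
- The part outside $(0,E_{max}]$ has norm at most $C\sigma$, by Eq. 21.
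- The part on $0<k_i<1/n$ has at most $CL/n$ terms. Each is at most $C\sigma R/L$ at radius $R$, by Eqs. 13 and 20. Their sum is at most $C\sigma R/n$.

The limiting threshold state therefore has $\int_1^R|u|^2\le C$ for every $R$. This contradicts $A\ne0$ and proves the claim.

The fixed range contains at most $CL$ levels, each with $p_i\le C\lambda/L$. Equation 10 supplies $c\lambda^qL^{1-q}$ and completes the proof of Eq. 5.

Finally, follow the level along its analytic branch in $b$. The Hellmann-Feynman formula (*19*) and Eq. 24 give $-d\kappa^2/db=\langle Z\rangle\asymp\lambda$ for small $\lambda$. Integration yields

$$b_*-b\asymp\frac{\kappa^2}{\kappa+1/L}.\tag{25}$$

Treating $\kappa\le1/L$ and $\kappa\ge1/L$ separately gives $\lambda\asymp b_*-b+1/L$.

Equation 6 follows by taking the logarithm of Eq. 5. The functions $\tau(q)$ are concave, and $\tau_\gamma$ is differentiable at $q=1$, so $\tau'(1)\to1-\gamma$. Since $I(1)\to1$ by Eq. 21, this gives $D_1=I(1)\tau'(1)\to1-\gamma$.

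For the window average, Eq. 25 shows that the allowed detunings fill an interval of length $\asymp N^{-\gamma}$. The mean of $|\ln(\lambda N^\gamma)|$ over this interval is bounded. The mean of $\tau(q)$ therefore has the same limit.

*Proof of Theorem 3.* Let $q>1$. If $\Delta$ exceeds a small fixed constant, Eq. 4 gives $I(q)\ge c$. Otherwise Eqs. 4, 10, and 23 give

$$I(q)\ge c\max\{\Delta^q,(\Delta L)^{1-q}\}\ge c\,L^{-q(q-1)/(2q-1)},$$

because the two terms balance at $\Delta=L^{-(q-1)/(2q-1)}$. This proves Eq. 9, and Eq. 6 shows that it is attained.

If there is no open s wave, every open channel has $\ell(\ell+1)\ge2$. For $0<r<1$,

$$\left(-\frac{d^2}{dR^2}+\frac2{R^2}\right)R^{-r}=[2-r(r+1)]\,R^{-r-2}>0,$$

so $R^{-r}$ is a comparison function for the maximum principle. The source bound $C\sigma R^{-5/2}$, with $r=1/2$ and Eq. 18, gives $|\psi|\le C\sigma R^{-1/2}$. The source is then $O(\sigma R^{-7/2})$, and $r=3/4$ gives $|\psi|\le C\sigma R^{-3/4}$.

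Normalization forces $\sigma\ge c$. Thus $\Delta\ge c$ by Eq. 19, and Eq. 4 gives $D_q=O(1/\ln N)$.
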